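\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\newcommand{\M}{\mathrm{M}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\A}{\mathscr{A}}

\begin{document}

\title{How top-heavy is a geometric lattice?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

According to de Bruijn and Erd\H{o}s \cite{dBE}, $n$ noncollinear points span at least $n$ lines. Finite projective planes attain this bound. Over the real numbers, Beck \cite{Beck} showed that lines outnumber points by a large factor unless the configuration is almost degenerate:
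\begin{quote}
\emph{If every line misses at least $d$ of $n$ given points in the real plane, then the points span at least $cdn$ lines, where $c>0$ is an absolute constant.}
\end{quote}
We prove a statement of this kind, with the optimal exponent and leading coefficient, for the flats of an arbitrary matroid.

Let $\M$ be a simple matroid of rank $r$ on a finite set $E$. Let $\LL^k$ be its set of rank $k$ flats, and put $W_k=|\LL^k|$. The following ``top-heavy'' theorem was conjectured by Dowling and Wilson \cite{DW1,DW2}. It was proved for realizable matroids by Huh and Wang \cite{HW}, and in general by Braden, Huh, Matherne, Proudfoot, and Wang \cite[Theorem 1.1]{BHMPW}.

\begin{theorem}\label{TopHeavy}
If $0\le p\le q\le r-p$, then there is an injection $\iota:\LL^p\to\LL^q$ with $F\le \iota(F)$ for every $F$. In particular, $W_q/W_p\ge 1$.
\end{theorem}

Much larger ratios are known in special situations. For $p=0$, Dowling and Wilson \cite{DW1} proved that
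\begin{equation}\label{Slim}
W_q\ge \binom{r-2}{q-1}\big(|E|-r\big)+\binom{r}{q}.
\end{equation}
In rank $4$, Metsch \cite{Metsch} showed under a nondegeneracy hypothesis that $s^3+s^2+s+1$ points span at least $(s^2+1)(s^2+s+1)$ lines. For real and complex configurations, Do \cite{Do} and Lund \cite{Lund} extended Beck's theorem to all ranks. Lund's result says that $W_{p+1}/W_p$ has the order of $|E|-g_p$ once the latter is large, where $g_p$ is the largest number of points on flats $Y_i$ of rank at least $2$ with $\sum_i(\rk Y_i-1)\le p$. It rests on the Szemer\'edi--Trotter theorem, and it fails over finite fields. For general matroids, the ranks have to be halved.

\begin{definition}
The \emph{weight} of a collection of flats $Y_1,\ldots,Y_j$, each of rank at least $2$, is
\[
\Big\lfloor \frac{\rk Y_1}{2}\Big\rfloor+\cdots+\Big\lfloor \frac{\rk Y_j}{2}\Big\rfloor .
\]
We write $n_p$ for the minimum number of points outside the union of a collection of weight at most $p$.
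\end{definition}

Thus $n_0=|E|$, and $n_1$ is the number of points off a largest plane. For $n_2$, one removes either two planes or one flat of rank $5$. Here is our main result.

\begin{theorem}\label{Main}
Let $\M$ be a simple matroid of rank $r$, and let $1\le p<q<r-p$.
\begin{enumerate}[(1)]\itemsep 5pt
\item There is a constant $C_r$, depending only on $r$, such that
\[
\frac{W_q}{W_p}\ \ge\ \binom{r-2p-2}{q-p-1}\, n_p^{1/(2p+1)}-C_r .
\]
When $q=p+1$, the constant can be chosen to depend only on $p$.
\item Suppose that no flat of rank $p+q$ has more than $\varepsilon|E|$ points, and let $d$ be a positive integer with $\binom{q}{p}\varepsilon^{q-p}d\le 1$. Then there is an injection
\[
\iota:\LL^p\times\{1,\ldots,d\}\longrightarrow\LL^q \quad\text{with $F\le\iota(F,i)$ for every $F$ and $i$.}
\]
\end{enumerate}
\end{theorem}

The first part has no realizability or nondegeneracy hypothesis, and putting $p=0$ in it gives the leading term of \eqref{Slim}. Since $W_q\ge W_{p+1}$, it contains an inverse to Theorem \ref{TopHeavy}:
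\begin{quote}
\emph{If $W_q\le\rho W_p$ and $p<q<r-p$, then all but $(\rho+O_p(1))^{2p+1}$ points lie on a collection of flats of weight at most $p$.}
\end{quote}
The only deep ingredient of the proof is Theorem \ref{TopHeavy}, which we apply to randomly chosen minors of $\M$.

\begin{example}\label{Sharp}
For every $p,q,r$, the first part of Theorem \ref{Main} is sharp up to the additive constant, even for realizable matroids. Take the direct sum of the rank $2p+2$ projective geometry over $\mathbb{F}_s$ and the free matroid of rank $r-2p-2$. As $s\to\infty$,
\[
W_p=s^{p(p+2)}\big(1+O(s^{-1})\big),\qquad
W_q=\binom{r-2p-2}{q-p-1}s^{(p+1)^2}\big(1+O(s^{-1})\big).
\]
A collection of weight at most $p$ covers $O(s^{2p})$ points, so $n_p^{1/(2p+1)}=s+O(1)$.

The rank $r$ projective geometry over $\mathbb{F}_s$ has $W_{r-p}=W_p$, so the range of $q$ cannot be enlarged. It also shows that the exponent of $\varepsilon$ in the second part is optimal: there $\varepsilon$ has order $s^{-(r-p-q)}$, and $W_q/W_p$ has order $s^{(q-p)(r-p-q)}$.
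\end{example}

\begin{example}
Collections of weight at most $p$ are genuine obstructions. Take the direct sum of a free matroid and projective geometries over $\mathbb{F}_s$ of ranks $r_i\ge2$, and put $w=\sum_i\lfloor r_i/2\rfloor$. As $s\to\infty$, the numbers $W_w,\ldots,W_{r-w}$ all have order $s^e$, where $e=\sum_i\lfloor r_i^2/4\rfloor$. Hence $W_q/W_p$ stays bounded whenever $w\le p$.
\end{example}

\section{Thick flats}

Our matroid terminology follows \cite{Oxley}. We write $F\vee T$ for the closure of $F\cup T$, and $\crk F$ for $r-\rk F$. The first notion below is a fractional form of the thickness used in \cite{GN}.

\begin{definition}
Let $Q>1$. A flat of rank at least $2$ is \emph{$Q$-thick} if it carries a probability measure for which each of its proper subflats has measure at most $1/Q$.

An \emph{envelope} of a family $\mathscr{X}$ of flats is a collection of flats $Y_i$ of rank at least $2$ such that every member of $\mathscr{X}$ is contained in some $Y_i$.
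\end{definition}

\begin{proposition}\label{Sparse}
Let $R$ be the set of points that lie in no $Q$-thick flat. Then $|R\cap Y|\le Q^{\rk Y-1}$ for every nonempty flat $Y$.
\end{proposition}

\begin{proof}
A minimal counterexample $Y$ has rank at least $2$, because $\M$ is simple. By minimality, the uniform measure on $R\cap Y$ makes $Y$ a $Q$-thick flat. But then $R\cap Y$ is empty.
\end{proof}

The first part of Theorem \ref{Main} comes from the following structural statement.

\begin{theorem}\label{Structure}
For every $p\ge1$, there are constants $K>1$ and $C$ such that the following holds for every simple matroid of rank $2p+2$, with $\rho=W_{p+1}/W_p$.
\begin{enumerate}[(1)]\itemsep 5pt
\item The family of all $K\rho$-thick flats has an envelope of weight at most $p$.
\item At most $(\rho+C)^{2p+1}$ points lie in no $K\rho$-thick flat.
\end{enumerate}
\end{theorem}

Note that $\rho\ge1$ by Theorem \ref{TopHeavy}.

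\begin{proof}[Proof of Theorem \ref{Main} (1), assuming Theorem \ref{Structure}]
Put $\rho=W_{p+1}/W_p$ and $\beta=\binom{r-2p-2}{q-p-1}$. Truncating $\M$ to rank $2p+2$ preserves the flats of rank at most $2p+1$, and hence preserves $\rho$ and $n_p$. Let $R$ be the set of points in no $K\rho$-thick flat of the truncation. Theorem \ref{Structure} gives
\begin{equation}\label{OneStep}
n_p\le |R|\le(\rho+C)^{2p+1}.
\end{equation}
Since $W_q\ge W_{p+1}$, this settles the cases $q=p+1$ and $q=r-p-1$, in which $\beta=1$.

Now let $p+2\le q\le r-p-2$, so that $W_q\ge W_{p+2}$. In the rest of this proof, implied constants depend on $r$. If $W_{p+2}\ge\beta W_{p+1}$, then \eqref{OneStep} again suffices. Otherwise, \eqref{OneStep} with $p+1$ in place of $p$ shows that some collection of weight at most $p+1$ covers all but $O(1)$ points.

Suppose first that all flats in this collection have rank at most $2p+1$. Proposition \ref{Sparse} gives $n_p\le|R|=O(\rho^{2p})$, and therefore
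\[
\beta\, n_p^{1/(2p+1)}=O\big(\rho^{2p/(2p+1)}\big)\le\rho+O(1)\le W_q/W_p+O(1).
\]

In the remaining case, the collection consists of one flat, which we may enlarge to a flat $X$ of rank $2p+3$. Each point lies in at most $W_p$ flats of rank $p+1$. Thus $X$ contains at least $W_{p+1}-O(W_p)$ flats of rank $p+1$, and by Theorem \ref{TopHeavy} at least as many of rank $p+2$. Let $B$ be a basis of $\M/X$. For $Y\le X$ and $B'\subseteq B$, the flat $Y\vee B'$ has rank $\rk Y+|B'|$, meets $X$ in $Y$, and meets $B$ in $B'$. Therefore
\[
W_q\ge\left[\binom{r-2p-3}{q-p-1}+\binom{r-2p-3}{q-p-2}\right]\big(W_{p+1}-O(W_p)\big)
=\big(\beta\rho-O(1)\big)W_p,
\]
and we conclude by \eqref{OneStep}.
\end{proof}

\section{Matchings, envelopes, and generic points}

This section collects the tools for Theorem \ref{Structure}. The basic mechanism is to construct a random matching that rarely uses any given flat. It appears in its simplest form in the following proof.

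\begin{proof}[Proof of Theorem \ref{Main} (2)]
Choose $x_1,\ldots,x_q$ from $E$ uniformly and independently, and continue the sequence by listing all of $E$. For a flat $Y$ of rank at most $p+q$, let $H(Y)$ be the unique flat of rank $p+q$ in the chain
\[
Y\ \le\ Y\vee x_1\ \le\ Y\vee x_1\vee x_2\ \le\ \cdots.
\]
If $F\le G\le H(F)$, then $H(G)=H(F)$. Applying Theorem \ref{TopHeavy} inside each flat of rank $p+q$, we therefore obtain an injection $\LL^p\to\LL^q$ that sends $F$ to some $G$ with $F\le G\le H(F)$. Since $H(F)$ contains $x_1,\ldots,x_q$, every $G$ in the image satisfies
\[
\rk(G\vee x_1\vee\cdots\vee x_q)\le p+q.
\]
For a fixed $G\in\LL^q$, this forces at least $q-p$ of the points $x_j$, $j\le q$, to lie in $G\vee x_1\vee\cdots\vee x_{j-1}$, a flat of rank at most $p+q$. The probability of this is at most $\binom{q}{p}\varepsilon^{q-p}\le 1/d$. Taking expectations, we see that for every $\A\subseteq\LL^p$, at least $d|\A|$ flats of rank $q$ contain a member of $\A$. Hall's theorem finishes the proof.
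\end{proof}

We will need a version of this matching relative to a contraction.

\begin{proposition}\label{Relative}
Let $Z$ be a flat, and let $T$ be a set of $t+1$ points. Let $\mathscr{F}$ be the set of $F\in\LL^k$ such that
\[
\rk(F\vee Z)=\rk Z+t\quad\text{and}\quad\rk(F\vee Z\vee T)=\rk Z+2t+1.
\]
Then there is an injection $\iota:\mathscr{F}\to\LL^{k+1}$ with $F\le\iota(F)\le F\vee T$.
\end{proposition}

\begin{proof}
The required inclusions imply $\iota(F)\vee T=F\vee T$, so it is enough to treat those $F$ for which $F\vee T$ is a given flat $H$. Its rank is $k+t+1$. The nondecreasing function $Y\mapsto\rk Y-\rk(Y\vee Z)$ takes the same value at $F$ and $H$, so it is constant between them. It follows that $(F\vee Z)\wedge H=F$.

The flats $Y\vee Z$ with $Y\le H$ form a geometric lattice of rank $2t+1$, that of the minor $(\M|(H\cup Z))/Z$. By the above, the flats $F\vee Z$ are distinct elements of rank $t$ in this lattice. Theorem \ref{TopHeavy} assigns to them distinct covers $F\vee Z\vee e_F$, with $e_F\in H$. Set $\iota(F)=F\vee e_F$.
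\end{proof}

The next statement is of Helly type. See \cite{DDLL} for related results on covering points by flats.

\begin{proposition}\label{Helly}
Let $p\ge1$ and $m=1+p+\cdots+p^{3p}$. If a family of flats of rank at least $2$ has no envelope of weight at most $p$, then the same is true of a subfamily with at most $m$ members.
\end{proposition}

\begin{proof}
We build a tree whose nodes are $p$-tuples of flats, starting from $(\varnothing,\ldots,\varnothing)$. Empty entries do not count toward the weight. At a node $(Y_1,\ldots,Y_p)$ of weight at most $p$, select a member $X$ of the family contained in no $Y_i$, and form $p$ children, the $i$-th by replacing $Y_i$ with $Y_i\vee X$. The sum of the ranks increases along each edge, and it is at most $3p$ at a node of weight at most $p$. So the tree is finite, and at most $m$ members are selected.

Suppose that the selected members have an envelope of weight at most $p$, and pad it with empty flats to a $p$-tuple. Every node contained entrywise in this tuple has a child with the same property. This contradicts finiteness.
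\end{proof}

Given flats $X_1,\ldots,X_m$, integers $u_1,\ldots,u_m$, and a subset $S$ of $[m]=\{1,\ldots,m\}$, we write
\[
X_S=\bigvee_{i\in S}X_i,\qquad u(S)=\sum_{i\in S}u_i,\qquad S^c=[m]\setminus S.
\]
Random points of thick flats obey the Rado-type rank bound familiar for freely placed points.

\begin{proposition}\label{Generic}
Let $X_1,\ldots,X_m$ be $Q$-thick flats, and let $u_i$ be nonnegative integers with sum at most $r$. For each $i$, draw $u_i$ points from the measure on $X_i$, all independently, and call the resulting sample $x_U=(x_a)_{a\in U}$. Then, for each flat $Y$, with probability at least $1-r2^r/Q$,
\begin{equation}\label{Rado}
\rk(Y\vee x_U)\ge\min_{S\subseteq[m]}\big\{\rk(Y\vee X_S)+u(S^c)\big\}.
\end{equation}
\end{proposition}

When \eqref{Rado} holds, we say that the sample is \emph{generic over $Y$}.

\begin{proof}
Say that $x_a$ is drawn from $X_{i(a)}$. For $V\subseteq U$ and $a\notin V$, the probability that $Y\vee x_V$ contains $x_a$ but not $X_{i(a)}$ is at most $1/Q$. There are at most $r2^r$ such events. Suppose that none occurs.

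Let $V$ be the set of non-coloops of the matroid on $U$ with rank function $U'\mapsto\rk(Y\vee x_{U'})-\rk Y$, and put $S=i(V)$. For $a\in V$, the flat $Y\vee x_{V\setminus a}$ contains $x_a$, and hence $X_{i(a)}$. Thus $Y\vee x_V=Y\vee X_S$, and
\[
\rk(Y\vee x_U)=\rk(Y\vee X_S)+|U\setminus V|\ge\rk(Y\vee X_S)+u(S^c).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Structure}}

Throughout this section $r=2p+2$. We take $m$ from Proposition \ref{Helly}, and set
\[
\tau=(r+1)^{2^m},\qquad K=8r4^r\tau^2,\qquad Q=K\rho.
\]
The second step of the next proof uses the tight-set partition from the theory of Dilworth truncation. Sums of halved ranks also occur in Lov\'asz's formula for matroid matching \cite{Lovasz}, which suggested the form of the argument but is not used.

\begin{proof}[Proof of Theorem \ref{Structure} (1)]
Suppose that the assertion fails. By Proposition \ref{Helly}, there are $Q$-thick flats $X_1,\ldots,X_m$, not necessarily distinct, with no envelope of weight at most $p$. We show by induction that
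\begin{equation}\label{Growth}
W_{k+1}\ge2\tau\rho\,W_k\quad\text{for $0\le k\le p$.}
\end{equation}
For $k=p$, this contradicts the definition of $\rho$. Setting $W_{-1}=0$, we may assume that $W_{k-1}\le W_k/(2\tau)$.

\smallskip
\emph{Step 1: a homogeneous family.}
Each $F\in\LL^k$ defines a submodular function
\[
f(S)=\rk(F\vee X_S)-k,\qquad S\subseteq[m].
\]
There are at most $\tau$ such functions, so some $f$ is shared by at least $W_k/\tau$ flats. As long as some flat of rank $k-1$ lies in exactly one remaining member of this family, discard that member. At most $W_{k-1}$ members are discarded. We are left with a family $\A$ of size at least $W_k/(2\tau)$, in which every hyperplane of a member lies in a second member.

Put $c(S)=\rk X_S-f(S)$. We claim the following.
\begin{enumerate}\itemsep 3pt
\item[(A)] If $S$ is nonempty, then $f(S)\ge1$.
\item[(B)] If $J_1,\ldots,J_l\subseteq[m]$ satisfy $f(J_i\cup J_j)=f(J_i)+f(J_j)$ for all $i\ne j$, then
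$c(J_1\cup\cdots\cup J_l)\ge c(J_1)+\cdots+c(J_l)$.
\end{enumerate}
Fix $F\in\A$ and a basis $B$ of $F$. The matroid on $B$ with rank function $B'\mapsto\rk(X_S\vee B')-\rk X_S$ has nullity $c(S)$. Let $B_S$ be its set of non-coloops, which also has nullity $c(S)$. For each $b\in B$, choose a member $F_b\ne F$ of $\A$ containing $B\setminus b$. If $b\in B_S$, then
\[
F_b\vee X_S\ \ge\ (B\setminus b)\vee X_S\ =\ F\vee X_S .
\]
The outer flats have the same rank $k+f(S)$, so $F_b\le F\vee X_S$.

If $S$ is nonempty and $f(S)=0$, then $c(S)>0$, and any $b\in B_S$ gives $F_b\le F$. This is absurd, and (A) follows. If $b$ lies in both $B_J$ and $B_{J'}$, then $F\vee X_J$ and $F\vee X_{J'}$ both contain $F\vee F_b$, so submodularity gives $f(J\cup J')<f(J)+f(J')$. Hence the sets $B_{J_i}$ in (B) are disjoint. Nullity does not decrease when $S$ grows, and it is superadditive on disjoint subsets of $B$. This proves (B).

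\smallskip
\emph{Step 2: how many points to draw, and what to contract.}
By (A), there is a maximal vector $u$ of nonnegative integers satisfying
\begin{equation}\label{Movable}
u(S)\le f(S)-1\quad\text{for every nonempty $S\subseteq[m]$.}
\end{equation}
Call $S$ tight if equality holds. Every index lies in a tight set by maximality, and the union of two intersecting tight sets is tight by submodularity. So the maximal tight sets, which we call blocks, partition $[m]$. For distinct blocks $J$ and $J'$, the union is not tight, so
\[
f(J\cup J')\ge u(J)+u(J')+2=f(J)+f(J').
\]
Equality holds by submodularity, and (B) applies to any set of blocks.

Let $I_0$ be the union of the blocks $J$ with $f(J)\le c(J)$. By (B) and the subadditivity of $f$, we have $f(I_0)\le c(I_0)$. Choose $I\supseteq I_0$ maximizing $c(I)-f(I)$, and put
\[
\delta=c(I)-f(I)\ge0,\qquad t=k-c(I).
\]
Thus $\rk(F\vee X_I)=\rk X_I+t$ for every $F\in\A$. We claim that
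\begin{equation}\label{Room}
f(S)+u(S^c)\ge f(I)+t+1\quad\text{for every $S\supseteq I$.}
\end{equation}
If $S$ meets a block $J$, then
\[
f(S\cup J)-f(S)\le f(J)-f(S\cap J)\le u(J\setminus S),
\]
so replacing $S$ with $S\cup J$ does not increase the left side of \eqref{Room}. We may therefore assume that $S$ is a union of blocks. By the choice of $I$,
\[
\rk X_S=f(S)+c(S)\le2f(S)+\delta\le2\big(f(S)+\delta\big).
\]
A block $J$ outside $S$ has $c(J)<f(J)$, so $\rk X_J\le2f(J)-1=2u(J)+1$. These flats $X_J$, together with $X_S$ if $S$ is nonempty, form an envelope of $X_1,\ldots,X_m$ of weight at most $f(S)+\delta+u(S^c)$. That weight is at least $p+1\ge k+1$, which gives \eqref{Room}.

\smallskip
\emph{Step 3: the random matching.}
Draw a sample $x_U$ as in Proposition \ref{Generic}, noting that $|U|\le r$ by \eqref{Movable}. Put $\eta=r2^r/Q\le\frac12$.

Suppose that $F\in\A$ and that the sample is generic over $F\vee X_I$. By \eqref{Rado} and \eqref{Room},
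\[
\rk(F\vee X_I\vee x_U)\ge\rk(F\vee X_I)+t+1.
\]
So there is a subset $V\subseteq U$ of size $t+1$ such that Proposition \ref{Relative} applies to $F$, with $Z=X_I$ and $T=x_V$. Let $G$ be the image of $F$ under the injection associated with $V$. Since $G\le F\vee x_V$, we have $\rk(G\vee x_U)\le k+|U|$. On the other hand,
\[
\rk(G\vee X_S)+u(S^c)\ge k+1+|U|\quad\text{for every $S\subseteq[m]$.}
\]
This is clear for $S=\varnothing$, and otherwise it follows from $G\ge F$ and \eqref{Movable}. Therefore the sample is not generic over $G$.

There are at most $2^r$ choices of $V$. Thus the number of $F\in\A$ for which the sample is generic over $F\vee X_I$ is at most $2^r$ times the number of $G\in\LL^{k+1}$ over which it is not generic. Taking expectations gives $(1-\eta)|\A|\le2^r\eta\,W_{k+1}$. Hence
\[
W_{k+1}\ge\frac{Q}{4r4^r\tau}\,W_k=2\tau\rho\,W_k,
\]
which is \eqref{Growth}.
\end{proof}

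Let $R$ be the set of points in no $K\rho$-thick flat. Proposition \ref{Sparse} already gives $|R|\le(K\rho)^{2p+1}$, which has the right exponent. To remove the factor $K$, we give coordinates to the points of $R$ by means of $2p+1$ pencils of hyperplanes.

\begin{proof}[Proof of Theorem \ref{Structure} (2)]
The constants implied by $O$ and $\Omega$ now depend only on $p$. By the preceding bound, we may assume that $\rho$ is large. We may also assume that $|R|\ge\rho^{2p+1}$. Let $\mu$ be the uniform probability measure on $R$. All random points below are drawn independently from $\mu$. With $A=K^{2p+1}$, Proposition \ref{Sparse} gives
\begin{equation}\label{Spread}
\mu(Y)\le A\rho^{-\crk Y}\quad\text{for every flat $Y$.}
\end{equation}
For flats $Y\le Y'$ whose ranks differ by $j$, let $\nu_Y(Y')$ be the probability that $Y$ and $j$ random points span $Y'$. Drawing the points one at a time, we get
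\begin{equation}\label{Span}
\max\big\{0,\ \mu(Y')-A\rho^{-\crk Y'-1}\big\}^j\le\nu_Y(Y')\le\mu(Y')^j.
\end{equation}
The letter $H$ will denote a hyperplane of positive measure. Put
\[
\lambda(H)=\max\{0,\ \mu(H)-A\rho^{-2}\},\qquad\theta(H)=\lambda(H)/\mu(H).
\]
By \eqref{Span},
\begin{equation}\label{Pencil}
\sum_{H\ge Y}\lambda(H)\le1\quad\text{for every flat $Y$ of corank $2$.}
\end{equation}

\smallskip
\emph{Step 1: averaging over hyperplanes.}
For $F\in\LL^p$, define
\[
d(F)=\sum_{H\ge F}\min\big\{\nu_G(H): G\in\LL^{p+1},\ F\le G\le H\big\}.
\]
Hyperplanes have rank $2p+1$. Applying Theorem \ref{TopHeavy} in each of them gives
\[
\sum_{F\in\LL^p}d(F)\le\sum_{G\in\LL^{p+1}}\ \sum_{H\ge G}\nu_G(H)\le W_{p+1}=\rho W_p.
\]
So the family $\mathscr{B}=\{F\in\LL^p: d(F)\le\rho+1\}$ has at least $W_p/(\rho+1)$ members. By \eqref{Spread}, $p$ random points span a flat of rank $p$ with probability at least $\frac12$, and they span any given one with probability $O(\rho^{-p(p+2)})$. Hence
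\begin{equation}\label{Many}
|\mathscr{B}|=\Omega\big(\rho^{p(p+2)-1}\big).
\end{equation}

Let $F\le G\le H$ have ranks $p$, $p+1$, and $2p+1$. If $p+1$ points span $H$ together with $F$, then some $p$ of them span $H$ together with $G$, and the other lies in $H$. Thus $\nu_F(H)\le(p+1)\mu(H)\nu_G(H)$. Also, \eqref{Span} gives $\nu_F(H)\theta(H)^p/\mu(H)\le\lambda(H)^p\le\nu_G(H)$. Consequently, for every $F\in\mathscr{B}$,
\begin{equation}\label{Harmonic}
\sum_{H\ge F}\frac{\nu_F(H)}{\mu(H)}\le(p+1)(\rho+1)
\quad\text{and}\quad
\sum_{H\ge F}\frac{\nu_F(H)\,\theta(H)^p}{\mu(H)}\le\rho+1.
\end{equation}

\smallskip
\emph{Step 2: there are $F,F'\in\mathscr{B}$ with $\rk(F\vee F')=2p$.}
Let $F\in\mathscr{B}$. Draw points $x_0,\ldots,x_p,y$, and set
\begin{equation}\label{Coordinates}
H_i=F\vee y\vee\{x_j:j\ne i\},\qquad 0\le i\le p.
\end{equation}
Each $H_i$ equals a given hyperplane $H\ge F$ with probability $\nu_F(H)$. Let $\mathscr{E}_F$ be the event that $x_0,\ldots,x_p,y$ form a basis of $\M/F$. It has probability $1-O(\rho^{-1})$ by \eqref{Spread}. When it occurs, the $H_i$ are hyperplanes with intersection $F\vee y$.

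Put $a=1/(8(p+1)^2)$. By the first bound in \eqref{Harmonic}, the probability that some $H_i$ is a hyperplane of measure less than $a/\rho$ is at most $\frac14$. We can therefore fix $x_0,\ldots,x_p$ so that, for at least half of the points $y\in R$, the event $\mathscr{E}_F$ occurs and every $\mu(H_i)$ is at least $a/\rho$. For these $y$, we have $\lambda(H_i)\ge a/(2\rho)$, so each $H_i$ takes $O(\rho)$ values by \eqref{Pencil}. Thus half of $R$ lies on $O(\rho^{p+1})$ flats covering $F$. Each of them has measure $O(\rho^{-p-1})$, so $\Omega(\rho^{p+1})$ of them have measure $\Omega(\rho^{-p-1})$.

Now let $G$ and $G'$ be the spans of two independent samples of $p+1$ points. By \eqref{Span}, each of the covers just found equals $G$ with probability $\Omega(\rho^{-(p+1)^2})$. Hence the event
\[
\mathscr{D}_F=\{\text{$G$ and $G'$ are distinct flats covering $F$}\}
\]
has probability $\Omega(\rho^{-2p(p+1)})$. These events are disjoint for distinct $F$, because $\mathscr{D}_F$ implies $F=G\wedge G'$.

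Fix $F'\in\mathscr{B}$, and suppose that $\rk(F\vee F')<2p$ for every $F\in\mathscr{B}$. Then each $\mathscr{D}_F$ implies
\[
\rk(F'\vee G)\le2p,\qquad\rk G=p+1,\qquad\rk(G\vee G')=p+2.
\]
The first condition forces a point of the first sample to lie in the span of $F'$ and the preceding points, a flat of corank at least $2$. This has probability $O(\rho^{-2})$. Given $G$ of rank $p+1$, the last condition forces the second sample to have a point $z$ such that its other $p$ points lie in $G\vee z$, a flat of corank $p$. This has probability $O(\rho^{-p^2})$. It follows that
\[
|\mathscr{B}|=O\big(\rho^{2p(p+1)-p^2-2}\big)=O\big(\rho^{p(p+2)-2}\big),
\]
contradicting \eqref{Many} for large $\rho$.

\smallskip
\emph{Step 3: counting the points.}
Take $F$ and $F'$ from Step 2, and draw $x_0,\ldots,x_p,y$ afresh. Define $H_0,\ldots,H_p$ by \eqref{Coordinates}, and put
\[
H_{p+i}=F'\vee y\vee\{x_j:j\ne i\},\qquad 1\le i\le p.
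\]
Let $\mathscr{E}$ be the event that $\mathscr{E}_F$ and $\mathscr{E}_{F'}$ occur and $F\vee F'\vee x_0\vee y=E$. Its probability is $1-O(\rho^{-1})$. On $\mathscr{E}$, we have
\[
H_0\wedge\cdots\wedge H_{2p}=(F\vee y)\wedge(F'\vee x_0\vee y)=\{y\},
\]
because the two flats in the middle have ranks $p+1$ and $p+2$, and their join has rank $2p+2$. For fixed $x_0,\ldots,x_p$, each $H_i$ contains a fixed flat of corank $2$, and the tuple $(H_0,\ldots,H_{2p})$ determines $y$. Write $\langle\,\cdot\,\rangle$ for the integral over $\mathscr{E}$. Then \eqref{Pencil} gives
\[
\Big\langle\prod_{i=0}^{2p}\lambda(H_i)\Big\rangle\le\frac1{|R|}.
\]
By H\"older's inequality with $2p+2$ factors and the second bound in \eqref{Harmonic},
\[
\Big\langle\prod_{i=0}^{2p}\theta(H_i)^{1/2}\Big\rangle^{2p+2}
\le\Big\langle\prod_{i=0}^{2p}\lambda(H_i)\Big\rangle\,
\prod_{i=0}^{2p}\Big\langle\frac{\theta(H_i)^p}{\mu(H_i)}\Big\rangle
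\le\frac{(\rho+1)^{2p+1}}{|R|}.
\]
The integrand on the left is at least
\[
1-\sum_{i=0}^{2p}\big(1-\theta(H_i)\big)\ \ge\ 1-A\rho^{-2}\sum_{i=0}^{2p}\frac1{\mu(H_i)},
\]
so its integral is $1-O(\rho^{-1})$ by the first bound in \eqref{Harmonic}. We conclude that
\[
|R|^{1/(2p+1)}\le(\rho+1)\big(1+O(\rho^{-1})\big)=\rho+O(1).\qedhere
\]
\end{proof}

\begin{remark}
The additive constant in Theorem \ref{Main} cannot always be omitted. The free matroid of rank $13$ has $n_4=1$ and $W_6/W_4=12/5$, while the binomial coefficient in the theorem is $3$. The constants that our proof produces are very large, and we have not determined the best ones. For consecutive ranks, we do not know whether a constant is needed at all.
\begin{quote}
\emph{Question: Does $W_{p+1}/W_p\ge n_p^{1/(2p+1)}$ hold for every simple matroid of rank at least $2p+2$?}
\end{quote}
\end{remark}

\end{document}
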